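# Thermal Correction to the Nonadiabatic Magnetization Process at Arbitrary Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how temperature changes the transition probabilities that are read from the magnetization steps of a uniaxial magnet whose final well is coupled to a boson bath. We prove a two-sided bound that holds at every temperature, coupling strength, energy gap and sweep rate. For an Ohmic bath of strength $\alpha$ and a sweep rate $v$, the relative deviation from the Landau-Zener-Stückelberg probability is at most $4\pi^2\alpha T^4/v^2$. We also obtain the exact leading correction at low temperature, again at any coupling. For a spectral density $\omega^s$ it is proportional to $T^{s+3}$, and its coefficient is independent of the level positions and relaxation rates. The relation of Saito, Miyashita and De Raedt between the steps and the gaps follows with an explicit error estimate. The derivation rests on an identity that converts temperature into a damping of the final levels.

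---

The magnetization of molecules such as Mn$_{12}$ and Fe$_8$ reverses in steps when the applied field is swept [1]. Each step belongs to an avoided level crossing, and its height is used to measure the gap through the Landau-Zener-Stückelberg (LZS) formula [2]. Saito, Miyashita and De Raedt [3] observed that the environment enters this measurement even when the curves no longer depend on temperature. They assumed that (i) the metastable state is left with the LZS probability, (ii) the spin then falls to the bottom of the other well, and (iii) the bath causes no direct decay of the metastable state. The $k$th step is then

$$
\Delta M_k=(m_b-m_0)\,p_k\prod_{j<k}(1-p_j),\qquad p_j=1-e^{-\gamma_j},\qquad \gamma_j=\frac{\pi\Delta_j^2}{2v_j}. \tag{1}
$$

Here $m_0$ and $m_b$ are the magnetizations of the metastable state and of the bottom, $\Delta_j$ is the gap, and $v_j$ is the relative velocity of the crossing levels. They supported Eq. (1) by integrating a weak-coupling master equation for one model.

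At zero temperature, property (i) is well understood. A decay of the final level does not change the survival probability [4]. The Brundobler-Elser formula [5] and the no-go rule for bands of levels [6] led Wubs, Saito, Kohler, Hänggi and Kayanuma to the exact survival probability for an arbitrary bath at $T=0$ [7]. At $T>0$, however, the spin can return to the metastable state by absorbing energy, and these rules do not determine the probability of return.

The finite-temperature problem has been treated for fast and slow passage [8], for strong dephasing or short bath memory [9], and for weak coupling [10]. An instanton calculation for the spectral density $1/\omega$ gave a $T^2$ correction to the adiabatic exponent [11]. Other regimes have been explored numerically [12]. We know of no result that controls the thermal correction at arbitrary coupling and gap.

In this letter we bound this correction and find its exact low-temperature form. We then derive Eq. (1) with an error estimate.

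We set $\hbar=k_B=1$ and $\beta=1/T$, and measure energies from the metastable state $|0\rangle$. It crosses the levels $|1\rangle,\dots,|N\rangle$, which descend with velocities $v_j=(m_j-m_0)c>0$, where $c$ is the sweep rate of the field. The state consists of a bath vector $a$, for the spin in $|0\rangle$, and an $N$-tuple $b$ of bath vectors. In the interaction picture of the bath,

$$
i\dot a=\chi(t)\,u^\dagger b,\qquad i\dot b=\chi(t)\,u\,a+\left[h-iW-t\Lambda+GB(t)\right]b. \tag{2}
$$

Here $u_j=\Delta_j/2$, $\Lambda={\rm diag}(v_j)$, and $h$ and $G$ are arbitrary Hermitian matrices. The diagonal elements of $G$ cause dephasing, and the others cause relaxation within the well. The optional matrix $W\ge0$ adds an irreversible decay to the bottom of the well, as a Lindblad jump into a sink would. We write $v=\min_j v_j$ and $\gamma=\sum_j\gamma_j=2\pi u^\dagger\Lambda^{-1}u$.

The field $B$ of the harmonic bath is treated exactly. Its correlation function is

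$$
\langle B(t)B(0)\rangle=\int_0^\infty J(\omega)\left[(1+n)e^{-i\omega t}+n\,e^{i\omega t}\right]d\omega,\qquad n=\frac1{e^{\beta\omega}-1},
$$

and we assume $\langle B^2\rangle<\infty$. The spin starts in $|0\rangle$, with the bath in equilibrium. A coupling of $B$ to the energy of $|0\rangle$ can be removed by displacing the oscillators, which only redefines $h$ and $G$. Property (iii) is built in, since the bath does not connect $|0\rangle$ to the other levels. The usual spin-boson model is the case $N=1$, $|G|=1$, $W=0$, and its Ohmic form has $J=2\alpha\omega e^{-\omega/\omega_c}$.

The function

$$
\chi(t)=\frac1{\sqrt{2\pi}\,\sigma}\int_{t_-}^{t_+}e^{-(t-t')^2/2\sigma^2}dt' \tag{3}
$$

switches the tunneling on at $t_-$ and off at $t_+$. We study the probability $P=\|a(\infty)\|^2$ of being in $|0\rangle$ at the end. We define the population of a plateau by placing $t_+$ on that plateau. A *complete sweep* is the limit $\sigma\to\infty$, $t_\pm/\sigma\to\pm\infty$, and statements about it hold for every limit point of $P$. We show at the end that, for the usual spectral densities, this limit exists and equals the conventional one.

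For a parameter $y>0$ with the dimension of time, put

$$
W_y=W+y\Lambda,\qquad g(y)=\left\|W_y^{-1/2}GW_y^{-1/2}\right\|\le\frac{\|G\|}{vy},
$$

$$
\eta(y)=\frac{g(y)^2}{4}\int_0^\infty J\,n\,e^{2y\omega}d\omega,\qquad \epsilon(y)=g(y)\langle B^2\rangle^{1/2}+\frac1{vy^2}. \tag{4}
$$

We also put $R(z)=(z\Lambda+iW-h)^{-1}$. Throughout, $O(x)$ is bounded by $x$ times a constant that depends only on $\gamma$. We prove three results.

**(I)** *For a complete sweep and every $0<y\le\beta/2$,*

$$
e^{-\gamma}\le P\le e^{-\gamma}+(1-e^{-\gamma})\,\eta(y). \tag{5}
$$

The lower bound is the thermal average of the known band formula [6,7]. The upper bound is new.

**(II)** *For a complete sweep, with $\eta$ and $\epsilon$ taken at $y=\beta/4$,*

$$
P=e^{-\gamma}\left[1+\int_0^\infty J\,n\,|A(\omega)|^2d\omega\right]+O(\eta\epsilon+\eta^2), \tag{6}
$$

*where*

$$
A(\omega)=-i\int_{{\rm Im}\,z=y}e^{-i\omega z}\,u^\dagger R(z)GR(z)u\,dz .
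$$

*If $J(\omega)/\omega^s\to J_0$ as $\omega\to0$, with $s>0$, then for $T\to0$ with all other parameters fixed,*

$$
P=e^{-\gamma}\left[1+\Gamma(s+3)\zeta(s+3)\,J_0\,\Theta^2\,T^{s+3}\right]+o(T^{s+3}),\qquad \Theta=\frac\pi2\sum_{i,j}\frac{\Delta_iG_{ij}\Delta_j}{v_iv_j}. \tag{7}
$$

**(III)** *Let $h={\rm diag}(E_j)$ and $W={\rm diag}(\kappa_j)$, with the crossing times $t_j=E_j/v_j$ in increasing order. Let $[t_-,t_+]$ contain exactly the first $k$ crossings, and let every $t_j$ be at least a distance $d$ from both ends. For $0<y\le\min(\sigma,\beta/2)$, the survival probability is*

$$
P_k=\prod_{j\le k}(1-p_j)+O\!\left(\eta(y)+\epsilon(\sigma)+e^{-d^2/8\sigma^2}+\max_j\frac{\kappa_j}{v_jd}\right). \tag{8}
$$

Before the derivation we describe what these results imply. For the Ohmic spin-boson model, the choice $y=\beta/4$ in Eq. (5) bounds the transition probability $p=1-P$ by

$$
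p_{\rm LZS}\left(1-4\pi^2\alpha\,\frac{T^4}{v^2}\right)\le p\le p_{\rm LZS}, \tag{9}
$$

where $p_{\rm LZS}=1-e^{-\gamma}$. The relative error depends neither on the gap nor on the cutoff. For the same model, Eq. (7) reads

$$
P=e^{-\gamma}\left[1+\frac{2\pi^4}{15}\,\alpha\gamma^2\,\frac{T^4}{v^2}+o(T^4)\right] \tag{10}
$$

for every $\alpha$ and $\gamma$. The correction is thus a power law, although the gap is finite. It equals $\gamma^2/2v^2$ times the thermal part of $\langle\dot B^2\rangle$, so the bath acts as a jitter of the sweep rate. Formally setting $s=-1$ in Eq. (7) gives the power $T^2$ of Ref. [11].

Table I compares the bound with the exact term. Since $\gamma^2/(e^\gamma-1)$ reaches $0.64$, the constant in the bound is within a factor of five of the best possible one in both cases.

| Bath | Bound on $1-p/p_{\rm LZS}$, all $T$ | $e^\gamma P-1$ as $T\to0$ |
|---|---|---|
| $s=1$ | $2\pi^2J_0T^4/v^2$ | $(\pi^4/15)\,J_0\gamma^2T^4/v^2$ |
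| $s=3$ | $4\pi^4J_0T^6/v^2$ | $(8\pi^6/63)\,J_0\gamma^2T^6/v^2$ |

*Table I. A single crossing with $|G|=1$, $W=0$ and $J=J_0\omega^se^{-\omega/\omega_c}$.*

For slow sweeps, fast relaxation takes over the role of low temperature. If $W\ge\kappa>0$, the limit $y\to0$ gives

$$
\eta\le\frac{\|G\|^2}{4\kappa^2}\int_0^\infty J\,n\,d\omega, \tag{11}
$$

which contains neither the sweep rate nor the zero-point fluctuations. Property (i) therefore holds for a complete sweep at any speed, once the relaxation rate is much larger than the thermal fluctuation of the levels.

When all $\kappa_j>0$, the weight that leaves $|0\rangle$ ends at the bottom, and the magnetization is $m_b+(m_0-m_b)P_k$. Equation (8) then gives Eq. (1), with an error $m_b-m_0$ times that of Eq. (8). For $\sigma$ somewhat smaller than $d$, the last three error terms are small when $\|G\|\langle B^2\rangle^{1/2}$, $\sqrt v$ and the $\kappa_j$ are small compared with the level spacing $vd$. Finally, when $p<1-\eta$, Eq. (5) turns a measured $p$ into an interval for the gap:

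$$
-\ln(1-p)\le\gamma\le-\ln\left[1-p/(1-\eta)\right].
$$

We now derive the results, beginning with an expansion in the number of exchanged bosons. The thermal state is the vacuum $\Omega$ of a Fock space over $L^2(\nu)$ [13]. The measure $\nu$ has density $J(\omega)n(\omega)$ for $\omega>0$ (absorption) and $J(|\omega|)[1+n(|\omega|)]$ for $\omega<0$ (emission). It obeys detailed balance, $\nu(-d\omega)=e^{\beta\omega}\nu(d\omega)$. The vector $B(t)\Omega$ is the one-particle state $e^{-i\omega t}$.

For an operator $X$ built from the field, let $\partial_\omega X$ be its derivative at $\xi=0$ under $B(t)\to B(t)+\xi e^{-i\omega t}$. This is the commutator of the annihilation operator with $X$. Hence the $m$-particle wave function of $X\Omega$ is $x_m/\sqrt{m!}$, with the kernel $x_m=\langle\partial_{\omega_1}\cdots\partial_{\omega_m}X\rangle$. Writing $w=\omega_1+\dots+\omega_m$ for the net absorbed energy, we define

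$$
\|X\|_y^2=\sum_{m\ge0}\frac1{m!}\int\prod_{i=1}^m\nu(d\omega_i)\,e^{2yw}\,|x_m|^2 . \tag{12}
$$

Then $\|X\|_0=\|X\Omega\|$. Since $(\partial_\omega X)^\dagger=\partial_{-\omega}X^\dagger$, detailed balance gives $\|X\|_{\beta/2}=\|X^\dagger\Omega\|$. By Hölder's inequality,

$$
\|X\|_y\le\max\left(\|X\Omega\|,\|X^\dagger\Omega\|\right),\qquad 0\le y\le\beta/2. \tag{13}
$$

Define $K$ by $a(\infty)=Ka(-\infty)$, and call its kernels $k_m$, so that $P=\|K\|_0^2$. Let $K^\tau$ be the operator obtained by replacing $t$ by $t+\tau$ in $\chi$ and in $t\Lambda$, but not in $B$. We expand it in powers of $\chi$. For bounded complex $\tau$ and $\xi$, the propagator within the well has norm at most $e^{C(t-t')}$. Because $\chi$ is entire and has Gaussian tails, the series converges in norm and is entire in $\tau$ and $\xi$.

For real $\tau$, the stationarity of the bath shows that $K^\tau$ has the kernels $e^{i\tau w}k_m$. By analyticity this holds for all $\tau$. Thus $K_y\equiv K^{iy}$ has the kernels $e^{-yw}k_m$, and

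$$
P=\|K_y\|_y^2 . \tag{14}
$$

With $\chi_y(t)=\chi(t+iy)$ and $R_y(t)=R(t+iy)=(t\Lambda+iW_y-h)^{-1}$, the operator $K_y$ is generated by

$$
i\dot a=\chi_yu^\dagger b,\qquad i\dot b=\chi_yu\,a+\left[GB(t)-R_y^{-1}\right]b+F \tag{15}
$$

with $F=0$. The final levels now decay with the matrix $W_y$, and Eq. (13) allows $y$ as large as $1/2T$. Low temperature has thus become strong damping. Complex time was also used in Refs. [6,11]. Here it is combined with detailed balance into an exact identity.

Next we estimate the solutions of Eq. (15) for $0<y\le\sigma$. Equation (3), together with $|{\rm Im}\chi_y(t)|\le\int_0^y|\chi'(t+iy')|dy'$, gives

$$
|\chi_y|\le\sqrt e,\qquad|\dot\chi_y|\le\frac2\sigma,\qquad\int|{\rm Im}\chi_y|\,dt\le4y,\qquad\int|{\rm Im}\chi_y|^2dt\le\frac{\pi y^2}\sigma. \tag{16}
$$

We use the norms

$$
{\cal D}(b)^2=\int\|W_y^{1/2}b\|^2dt,\qquad{\cal D}_*(F)^2=\int\|W_y^{-1/2}F\|^2dt.
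$$

They satisfy ${\cal D}_*(Gb)\le g\,{\cal D}(b)$ and ${\cal D}_*(b)\le{\cal D}(b)/vy$. For ${\cal N}=\|a\|^2+\|b\|^2$, Eq. (15) gives

$$
\dot{\cal N}=-2\|W_y^{1/2}b\|^2+4\,{\rm Im}\chi_y\,{\rm Re}\langle a|u^\dagger b\rangle+2\,{\rm Im}\langle b|F\rangle .
$$

Put $q=u^\dagger W_y^{-1}u\le\gamma/2\pi y$. For $0<\lambda<1$, the middle term is at most

$$
2\lambda\|W_y^{1/2}b\|^2+(2q/\lambda)|{\rm Im}\chi_y|^2{\cal N}.
$$

By Eq. (16), the coefficient of ${\cal N}$ has a time integral of at most $\gamma y/\lambda\sigma$. Define

$$
Z=\inf_{0<\lambda<1}\frac{e^{\gamma y/\lambda\sigma}}{1-\lambda},
$$

so that $Z\le2e^{2\gamma}$, and $Z\to1$ as $y/\sigma\to0$. Integration with an integrating factor yields two estimates. For $F=0$ and the initial state $(\Omega,0)$,

$$
2{\cal D}(b)^2\le Z-\|K_y\Omega\|^2\le Z-|k_0|^2. \tag{17}
$$

For a vanishing initial state and any $F$, the Schwarz inequality gives

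$$
2\|a(\infty)\|^2\le Z\,{\cal D}_*(F)^2,\qquad{\cal D}(b)\le Z\,{\cal D}_*(F). \tag{18}
$$

The derivative $(a_\omega,b_\omega)$ of the solution obeys Eq. (15) with a vanishing initial state and $F=e^{-i\omega t}Gb$. The second derivative obeys it with $F=G(e^{-i\omega t}b_{\omega'}+e^{-i\omega't}b_\omega)$. So Eqs. (17) and (18) bound the action on $\Omega$ of the first two derivatives of $K_y$.

After $t\to-t$, the adjoint equation again has the form (15). The signs of $u$, $h$ and $G$ are reversed and $\chi$ and $B$ are reflected in time, while $W_y$, $g$ and $\gamma$ are unchanged. The same bounds therefore hold for $K_y^\dagger$. For $y\le\min(\sigma,\beta/2)$, Eq. (13) now gives

$$
\|\partial_\omega K_y\|_y^2\le\tfrac14g^2Z\left(Z-|k_0|^2\right),\qquad\|\partial_\omega\partial_{\omega'}K_y\|_y\le Z^2g^2, \tag{19}
$$

uniformly in the frequencies.

We also need an approximate solution of Eq. (15). Let $r=R_yu$. The matrix $W_y^{1/2}R_yW_y^{1/2}$ is the inverse of $i$ plus a Hermitian matrix, so its norm is at most one. Using $\dot r=-R_y\Lambda r$ and $W_y\ge y\Lambda$, we obtain

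$$
|u^\dagger r|\le q,\qquad{\cal D}(\dot r)\le\frac{{\cal D}(r)}y,\qquad{\cal D}(r)^2=-\int{\rm Im}\,u^\dagger r\,dt=\frac\gamma2. \tag{20}
$$

The last equality holds because $R(z)$ is analytic in the upper half plane and behaves as $\Lambda^{-1}/z$ at infinity. We take

$$
a_0(t)=\exp\left(-i\int_{-\infty}^t\chi_y^2\,u^\dagger r\,dt'\right),\qquad b_0=\chi_y\,a_0\,r .
$$

We have ${\rm Im}\,u^\dagger r\le0$ and $|{\rm Im}(\chi_y^2)|\le2\sqrt e\,|{\rm Im}\chi_y|$. Equations (16) and (20) then give $|a_0|^{\pm1}=O(1)$, and consequently ${\cal D}(b_0)=O(1)$ and ${\cal D}(\dot b_0)=O(1/y)$.

The difference between the true solution and $(a_0\Omega,b_0\Omega)$ obeys Eq. (15) with a vanishing initial state and $F=[GB(t)b_0-i\dot b_0]\Omega$. This source has ${\cal D}_*(F)=O(\epsilon(y))$. With $a_\infty=a_0(\infty)$, Eq. (18) gives

$$
\|(K_y-a_\infty)\Omega\|+{\cal D}(b-b_0\Omega)=O(\epsilon(y)). \tag{21}
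$$

Shifting the contour toward the real axis shows that $a_\infty$ is independent of $y$, and that

$$
|a_\infty|^2=e^{-\Phi},\qquad\Phi=\int\chi(t)^2\mu(dt),\qquad\mu(dt)=-2\,{\rm Im}\,u^\dagger R(t+i0)u\,dt. \tag{22}
$$

By Eq. (20), $\mu$ is a positive measure of total mass $\gamma$.

We can now prove (I) and (III). Split the sum (12) for $P=\|K\|_0^2$ into the part $P_-$ with $w\le0$, which includes $m=0$, and the part $P_+$ with $w>0$. For $w\le0$ we have $|k_m|\le|e^{-\sigma w}k_m|$. Equation (21) at $y=\sigma$ therefore gives

$$
|k_0-a_\infty|^2+\left(P_--|k_0|^2\right)\le\|(K_\sigma-a_\infty)\Omega\|^2=O(\epsilon(\sigma)^2).
$$

Since $|k_0|^2\le P_-\le1$, it follows that

$$
|k_0|^2=e^{-\Phi}+O(\epsilon(\sigma)),\qquad P_-=e^{-\Phi}+O(\epsilon(\sigma)). \tag{23}
$$

This is a quantitative form of the band formula and no-go rule of Refs. [6,7].

In every term of $P_+$, at least one frequency is positive. We single it out, which can be done in at most $m$ ways, and sum freely over the others. Equations (14) and (19) give

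$$
0\le P_+\le\int_0^\infty J\,n\,e^{2y\omega}\,\|\partial_\omega K_y\|_y^2\,d\omega\le Z\left(Z-|k_0|^2\right)\eta(y). \tag{24}
$$

This step is a one-sided version of the Poincaré inequality for thermal bosons [14].

For a complete sweep at fixed $y$, we have $Z\to1$, $\epsilon(\sigma)\to0$ and $\Phi\to\gamma$. Equations (23) and (24) then give (I).

For a finite window they give $P=e^{-\Phi}+O(\eta(y)+\epsilon(\sigma))$. In the setting of (III), $\mu$ is a sum of Lorentzians with weights $\gamma_j$, centers $t_j$ and half-widths $\kappa_j/v_j$. Within $d/2$ of $t_j$, the function $\chi^2$ differs by at most $2e^{-d^2/8\sigma^2}$ from $1$ if $j\le k$, and from $0$ if $j>k$. Outside this interval lies at most a fraction $4\kappa_j/\pi v_jd$ of the $j$th Lorentzian. This proves (III).

To prove (II), we take $y=\beta/4$. Detailed balance gives $\int\nu(d\omega)e^{2y\omega}=8\eta/g^2$. Since $m!\ge2\,(m-2)!$, the terms of $P_+$ with $m\ge2$ sum to at most

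$$
\frac12\iint\nu(d\omega)\nu(d\omega')\,e^{2y(\omega+\omega')}\,\|\partial_\omega\partial_{\omega'}K_y\|_y^2\le32Z^4\eta^2. \tag{25}
$$

The term with $m=1$ is $\int_0^\infty Jn\,e^{2y\omega}|\langle\partial_\omega K_y\rangle|^2d\omega$. Let $(\tilde a,\tilde b)$ be the solution of the adjoint equation that ends in $(\Omega,0)$ at $t=\infty$. Differentiating the propagator gives

$$
\langle\partial_\omega K_y\rangle=-i\int e^{-i\omega t}\langle\tilde b|Gb\rangle\,dt .
$$

Applied to the adjoint problem, Eq. (21) gives ${\cal D}(\tilde b-\tilde b_0\Omega)=O(\epsilon)$, with $\tilde b_0^\dagger=\chi_y(a_\infty/a_0)u^\dagger R_y$. By the Schwarz inequality,

$$
\langle\partial_\omega K_y\rangle=-i\,a_\infty\int\chi_y^2\,e^{-i\omega t}\,u^\dagger R_yGR_yu\,dt+O(g\epsilon). \tag{26}
$$

Here $\int|u^\dagger R_yGR_yu|\,dt\le g\gamma/2$. For a complete sweep, the first term of Eq. (26) divided by $a_\infty$ therefore tends to $e^{-y\omega}A(\omega)$, uniformly in $\omega$, and is $O(g)$. The term with $m=1$ thus equals $e^{-\gamma}\int Jn|A|^2d\omega+O(\eta\epsilon)$. Together with Eqs. (23) and (25), this proves Eq. (6).

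The function $A$ does not depend on the contour, so the last bound gives $|A(\omega)|\le\frac12\gamma g(y)e^{y\omega}$ for every $y>0$. For $\omega>0$ we close the contour below, around all the poles of $R$. Since $u^\dagger RGRu\simeq\Theta/2\pi z^2$ at infinity, we obtain $A(\omega)=i\Theta\omega$ up to terms of order $\omega^2$. Hence

$$
\int_0^\infty Jn|A|^2d\omega=\Gamma(s+3)\zeta(s+3)\,J_0\Theta^2T^{s+3}+o(T^{s+3}).
$$

As $T\to0$, $\eta$ is at most of order $T^{s+3}$ and $\epsilon$ is at most of order $T$. This proves Eq. (7).

It remains to compare the complete sweep with the conventional limit, in which $\chi=1$ on a growing interval and $\chi=0$ outside it. Let $\phi(t)=\int J\sin\omega t\,d\omega$. Assume that $\phi$ and $\dot\phi$ are integrable and that $\int\omega^2J\,d\omega<\infty$. These conditions hold for $J=J_0\omega^se^{-\omega/\omega_c}$ with $s>0$.

We have $[B(t),B(t')]=-2i\phi(t-t')$. The commutators of $B(t)$ and $\dot B(t)$ with the propagator of Eq. (2), and the double commutator of $B(t)$, are therefore bounded uniformly in time and in the window. So are the vectors obtained by applying $B(t)$, $B(t)^2$ or $\dot B(t)$ to $(a,b)$.

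Put $H_1=h-iW+GB(t)$, and insert $b=(t\Lambda)^{-1}(\chi ua+H_1b-i\dot b)$ twice into the equation for $a$:

$$
i\dot a=\frac{\gamma\chi^2}{2\pi t}\,a-\frac{i\chi}{t}\,u^\dagger\Lambda^{-1}\dot b+\frac{\chi}{t^2}\,u^\dagger\Lambda^{-1}H_1\Lambda^{-1}\left(\chi ua+H_1b-i\dot b\right). \tag{27}
$$

The first term only produces a phase. In the other terms we integrate $\dot b$ by parts and use $\int|\dot\chi|\,dt\le2$. On each half line $|t|>t_*$ they change $a$ by an amount of order $1/t_*$, uniformly in the window.

Since ${\cal N}\le1$, the state at $-t_*$ is $(\Omega,0)$ up to a phase and an error of order $t_*^{-1/2}$. Likewise, $\|a(\infty)\|$ differs from $\|a(t_*)\|$ by an amount of order $1/t_*$. On $[-t_*,t_*]$, both kinds of window tend to one. Letting $t_*\to\infty$ shows that both limits of $P$ exist and are equal.

To summarize, we have extended the exact zero-temperature theory of the dissipative LZS transition to $T>0$ at arbitrary coupling. The thermal correction obeys the bound (5) at all temperatures, and its leading term is given exactly by Eq. (7). The step relation (1) holds with the error (8).

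The law (7) is a limit at fixed sweep rate, so it is most relevant to fast sweeps. For the slow sweeps used with molecular magnets, the useful statements are Eqs. (5), (8) and (11). We have assumed a harmonic bath and property (iii). Thermally assisted tunneling, nuclear spins and interactions between molecules lie outside the present treatment.

---

**References**

[1] J. R. Friedman, M. P. Sarachik, J. Tejada, and R. Ziolo, Phys. Rev. Lett. **76**, 3830 (1996); L. Thomas *et al.*, Nature **383**, 145 (1996); C. Sangregorio *et al.*, Phys. Rev. Lett. **78**, 4645 (1997).

[2] L. Landau, Phys. Z. Sowjetunion **2**, 46 (1932); C. Zener, Proc. R. Soc. London A **137**, 696 (1932); E. C. G. Stückelberg, Helv. Phys. Acta **5**, 369 (1932).

[3] K. Saito, S. Miyashita, and H. De Raedt, cond-mat/9904323.

[4] V. M. Akulin and W. P. Schleich, Phys. Rev. A **46**, 4110 (1992).

[5] S. Brundobler and V. Elser, J. Phys. A **26**, 1211 (1993).

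[6] A. V. Shytov, Phys. Rev. A **70**, 052708 (2004); N. A. Sinitsyn, quant-ph/0403113; M. V. Volkov and V. N. Ostrovsky, J. Phys. B **38**, 907 (2005).

[7] M. Wubs, K. Saito, S. Kohler, P. Hänggi, and Y. Kayanuma, Phys. Rev. Lett. **97**, 200404 (2006); K. Saito, M. Wubs, S. Kohler, Y. Kayanuma, and P. Hänggi, Phys. Rev. B **75**, 214308 (2007).

[8] P. Ao and J. Rammer, Phys. Rev. Lett. **62**, 3004 (1989); Phys. Rev. B **43**, 5397 (1991).

[9] Y. Kayanuma and H. Nakayama, Phys. Rev. B **57**, 13099 (1998); M. N. Leuenberger and D. Loss, cond-mat/9911065; V. L. Pokrovsky and D. Sun, Phys. Rev. B **76**, 024310 (2007).

[10] R. K. Malla, E. G. Mishchenko, and M. E. Raikh, Phys. Rev. B **96**, 075419 (2017); A. Joye, M. Merkli, and D. Spehner, arXiv:2001.10097.

[11] A. V. Shytov, cond-mat/0001012.

[12] P. Nalbach and M. Thorwart, arXiv:0906.1473; S. Ashhab, arXiv:1410.0516.

[13] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).

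[14] F. Cipriani, F. Fagnola, and J. M. Lindsay, Commun. Math. Phys. **210**, 85 (2000); E. A. Carlen and J. Maas, arXiv:1609.01254.
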